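# A short proof of local smoothing for the quantum Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pinaud's local smoothing theorem for the quantum Liouville equation with Schatten class data. It uses only Plancherel's theorem and the inequalities of Bessel, Hölder and Minkowski. The proof also gives a larger range of exponents. We show that this range is optimal for the trace estimate, and for the $L^q$ density estimate whenever $q$ does not exceed the Schatten exponent.

## 1. Introduction

### Setting

Let $d\ge1$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda_\beta=(1-\Delta)^{\beta/2}$. We write $\mathcal J_p$ for the Schatten class on $L^2(\mathbb R^d)$, and $p'$ for the exponent conjugate to $p$. Fix $\chi\in C_0^\infty(\mathbb R^{1+d})$ and put $\chi_t=\chi(t,\cdot)$. We take $\chi$ real. This loses nothing, since any cutoff can be written as $\chi\tilde\chi$ with $\tilde\chi$ a real cutoff.

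Let $u_0\in\mathcal J_p$ and $\varrho\in L^1(\mathbb R;\mathcal J_p)$ be self-adjoint, with no sign condition. The solution of the quantum Liouville equation $\partial_tu=i[\Delta,u]+\varrho$, $u(0)=u_0$, is $\Upsilon+\Gamma$, where
$$
\Upsilon(t)=e^{it\Delta}u_0e^{-it\Delta},\qquad 
\Gamma(t)=\int_0^te^{i(t-s)\Delta}\varrho(s)e^{-i(t-s)\Delta}\,ds .
$$
For $\beta\ge0$, define
$$
\sigma_\beta(t)=\chi_t\Lambda_\beta\Upsilon(t)\Lambda_\beta\chi_t,\qquad
\gamma_\beta(t)=\chi_t\Lambda_\beta\Gamma(t)\Lambda_\beta\chi_t .
$$
A priori these are bounded operators from $H^\beta$ to $H^{-\beta}$. We call such an operator trace class if it agrees on $H^\beta$ with an element of $\mathcal J_1$.

As in [P], the density $n_B$ of $B\in\mathcal J_1$ is defined by $\int n_B\varphi=\operatorname{Tr}(B\varphi)$ for all $\varphi\in L^\infty(\mathbb R^d)$. The map $B\mapsto n_B$ is a linear contraction from $\mathcal J_1$ to $L^1(\mathbb R^d)$, and it sends $|g\rangle\langle g|$ to $|g|^2$.

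The estimates in question are
$$
\|n_{\sigma_\beta}\|_{L^q(\mathbb R^{1+d})}+\|\sigma_\beta\|_{L^1(\mathbb R;\mathcal J_1)}\le C\|u_0\|_{\mathcal J_p},\tag{1}
$$
$$
\|n_{\gamma_\beta}\|_{L^q(\mathbb R^{1+d})}+\|\gamma_\beta\|_{L^1(\mathbb R;\mathcal J_1)}\le C\|\varrho\|_{L^1(\mathbb R;\mathcal J_p)}.\tag{2}
$$
Throughout, the constants $c,C>0$ depend only on $d,p,q,\beta$ and $\chi$.

### Previous results

For a single solution of the Schrödinger equation, the local gain of half a derivative is due to Constantin and Saut [CS], Sjölin [S] and Vega [V]. Pinaud [P, Theorem 2.4] extended it to density operators. Writing $q=r/2$ for his exponent $r$, his theorem says that (1) and (2) hold for $1\le p,q<\infty$ when
$$
0<2\beta<1-\frac{d+1}{q'}-\frac{2d}{p'},\qquad\text{or}\qquad p=q=1,\ \ \beta=\tfrac12.\tag{3}
$$
This forces $p<2d/(2d-1)$. He left open whether the range is optimal.

The proof in [P] combines trace duality, the Constantin–Saut theorem and the Kato–Seiler–Simon inequality with a new smoothing estimate involving the weight $1+|x|^\alpha$ [P, Lemma 2.7]. That estimate is the main difficulty. It requires a commutation formula for $|x|^\alpha$ and $e^{it\Delta}$, the singular integral form of the fractional Laplacian, a fractional commutator bound, and several applications of the Hardy–Littlewood–Sobolev inequality.

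I know of no other proof of the theorem and no improvement of (3). The related Strichartz estimates for orthonormal systems [FLLS, FS, BHLNS, GHT] concern a gain of integrability rather than of derivatives.

### What is new

**Theorem 1.** *Let $1\le p,q<\infty$ and $m=\max(p,q)$. Suppose that*
$$
0\le2\beta<1-\frac{d+1}{m'},\qquad\text{or}\qquad m=1,\ \ \beta=\tfrac12.\tag{4}
$$
*Then $\sigma_\beta(t)$ and $\gamma_\beta(t)$ are trace class for almost every $t$, and (1) and (2) hold.*

Theorem 1 contains all of Pinaud's theorem, including its endpoint, because
$$
\frac{d+1}{m'}=\max\Big(\frac{d+1}{q'},\frac{d+1}{p'}\Big)\le\frac{d+1}{q'}+\frac{2d}{p'} .
$$
This inequality is strict when $p>1$, unless $d=q=1$. In particular, derivatives are gained for every $p<(d+1)/d$.

The main contribution is the proof, which is given in full in Section 2. It uses no duality, fractional weights, commutators or interpolation theorems, and it does not assume the scalar smoothing estimate. The idea is that, at frequency $N$, the densities $w_j$ of the individual eigenfunctions satisfy
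$$
\int w_j\le CN^{2\beta-1}\qquad\text{and}\qquad\sum_jw_j\le CN^{2\beta+d}.
$$
One application of Hölder's inequality then bounds $\sum_j\lambda_jw_j$.

Both ingredients are known. The change of variables behind the first is that of Kenig, Ponce and Vega [KPV]. The second is Bessel's inequality at a fixed frequency scale, used as in Bez, Hong, Lee, Nakamura and Sawano [BHLNS, Section 3]. What is new is that these two facts suffice.

Section 3, which is not needed for Theorem 1, shows that (4) is necessary when $q\le p$.

## 2. Proof of Theorem 1

Set
$$
Tf(t,x)=\chi(t,x)\,(\Lambda_\beta e^{it\Delta}f)(x).
$$
We use the unitary Fourier transform. If $f\in L^2(\mathbb R^d)$ and $\hat f$ has bounded support, then $Tf=\chi v$, where
$$
v(t,x)=(2\pi)^{-d/2}\int e^{i(x\cdot\xi-t|\xi|^2)}\langle\xi\rangle^\beta\hat f(\xi)\,d\xi.\tag{5}
$$
For $N=1,2,4,\dots$, let $P_N$ be the orthogonal projection onto the frequencies in $S_N=\{\xi:N\le\langle\xi\rangle<2N\}$.

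### Step 1. One function

We claim that, for any $\beta\ge0$ and any $f\in L^2$ with $\hat f$ of bounded support,
$$
\|Tf\|_{L^2(\mathbb R^{1+d})}^2\le C\int\langle\xi\rangle^{2\beta-1}|\hat f(\xi)|^2\,d\xi.\tag{6}
$$

Partition $\mathbb R^d$ into the unit ball and $2d$ measurable sets, on each of which a fixed one of $\pm\xi_1,\dots,\pm\xi_d$ is at least $\langle\xi\rangle/\sqrt{2d}$. It suffices to treat $\hat f$ supported in one piece. For the ball, (6) holds because $e^{it\Delta}$ is unitary and $\chi$ has bounded support in $t$.

For the other pieces, we may assume by symmetry that $\xi_1\ge\langle\xi\rangle/\sqrt{2d}$ on the support of $\hat f$. Write $x=(x_1,y)$, and in (5) replace the variable $\xi_1$ by $\tau=-|\xi|^2$. This substitution is injective on $\{\xi_1>0\}$, and $|\partial\tau/\partial\xi_1|=2\xi_1$. For fixed $x_1$, it exhibits $(t,y)\mapsto v(t,x_1,y)$ as the inverse Fourier transform of $e^{ix_1\xi_1}\langle\xi\rangle^\beta\hat f(\xi)/(2\xi_1)$ in the variables $(\tau,\xi_2,\dots,\xi_d)$. Plancherel's theorem and the reverse substitution give
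$$
\iint|v(t,x_1,y)|^2\,dt\,dy=\int\frac{\langle\xi\rangle^{2\beta}|\hat f(\xi)|^2}{2\xi_1}\,d\xi .
$$
Integrating in $x_1$ over a bounded interval proves (6).

Under (4) we have $\beta\le\frac12$. So for any $f\in L^2$, (6) shows that $\sum_NTP_Nf$ converges in $L^2(\mathbb R^{1+d})$. Its sum is $Tf$, since that is its limit in the sense of distributions. Thus
$$
\|Tf\|_{L^2}\le C\|f\|_{L^2},\qquad |Tf|\le\sum_N|TP_Nf|\quad\text{a.e.}\tag{7}
$$

### Step 2. Orthonormal systems

Let $(f_j)$ be orthonormal in $L^2(\mathbb R^d)$, let $\lambda\in\ell^m$, and put
$$
G=\sum_j|\lambda_j|\,|Tf_j|^2 .
$$
We claim that
$$
\|G\|_{L^m(\mathbb R^{1+d})}\le C\|\lambda\|_{\ell^m}.\tag{8}
$$

For $m=1$, this is immediate from (7). Let $m>1$. Then $\varepsilon:=1-(d+1)/m'-2\beta$ is positive by (4). Fix $N$ and put $w_j=|TP_Nf_j|^2$. By (6),
$$
\int_{\mathbb R^{1+d}}w_j\le CN^{2\beta-1}\qquad\text{for every }j.\tag{9}
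$$
By (5), the number $TP_Nf_j(t,x)$ is the inner product of $\hat f_j$ with a function of $\xi$ that does not depend on $j$ and has modulus $(2\pi)^{-d/2}|\chi(t,x)|\langle\xi\rangle^\beta\mathbf 1_{S_N}(\xi)$. Bessel's inequality therefore gives
$$
\sum_jw_j(t,x)\le C\int_{S_N}\langle\xi\rangle^{2\beta}d\xi\le CN^{2\beta+d}\qquad\text{for every }(t,x).\tag{10}
$$
By Hölder's inequality in $j$,
$$
G_N:=\sum_j|\lambda_j|w_j\le\Big(\sum_jw_j\Big)^{1/m'}\Big(\sum_j|\lambda_j|^mw_j\Big)^{1/m}.
$$
Take the $L^m$ norm, using (10) for the first factor and (9) for the second:
$$
\|G_N\|_{L^m}\le CN^{(2\beta+d)/m'+(2\beta-1)/m}\|\lambda\|_{\ell^m}=CN^{-\varepsilon}\|\lambda\|_{\ell^m}.
$$
By (7) and the triangle inequality in $\ell^2$, we have $G^{1/2}\le\sum_NG_N^{1/2}$ almost everywhere. The triangle inequality in $L^{2m}$ then gives
$$
\|G\|_{L^m}^{1/2}\le\sum_N\|G_N\|_{L^m}^{1/2}\le C\|\lambda\|_{\ell^m}^{1/2}\sum_{N=1,2,4,\dots}N^{-\varepsilon/2}.
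$$
The geometric series converges, which proves (8).

### Step 3. The estimate (1)

Write $u_0=\sum_j\lambda_j|f_j\rangle\langle f_j|$ with $(f_j)$ orthonormal. The function $G$ vanishes outside the compact set $\operatorname{supp}\chi$, and $p,q\le m$. So (8) gives
$$
\|G\|_{L^1}+\|G\|_{L^q}\le C\|G\|_{L^m}\le C\|\lambda\|_{\ell^m}\le C\|u_0\|_{\mathcal J_p}.\tag{11}
$$
As an operator from $H^\beta$ to $H^{-\beta}$,
$$
\sigma_\beta(t)=\sum_j\lambda_j\,|Tf_j(t,\cdot)\rangle\langle Tf_j(t,\cdot)| .
$$
The trace norms of the terms add up to $\int G(t,x)\,dx$, which is finite for almost every $t$. For those $t$ the series converges in $\mathcal J_1$, and
$$
\|\sigma_\beta(t)\|_{\mathcal J_1}\le\int G(t,x)\,dx,\qquad |n_{\sigma_\beta}|=\Big|\sum_j\lambda_j|Tf_j|^2\Big|\le G .
$$
Now (1) follows from (11).

### Step 4. The estimate (2)

This is the usual Duhamel argument. Let $\sigma^s$ denote $\sigma_\beta$ for the initial datum $e^{-is\Delta}\varrho(s)e^{is\Delta}$, whose $\mathcal J_p$ norm is $\|\varrho(s)\|_{\mathcal J_p}$. By the definition of $\Gamma$,
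$$
\gamma_\beta(t)=\int_0^t\sigma^s(t)\,ds .
$$
By (1), the real-linear map $u_0\mapsto\sigma_\beta$ is bounded into $L^1(\mathbb R;\mathcal J_1)$. Hence $(s,t)\mapsto\sigma^s(t)$ defines an element of $L^1(\mathbb R^2;\mathcal J_1)$, and the integral above converges in $\mathcal J_1$ for almost every $t$. Since $B\mapsto n_B$ is bounded and linear, we obtain, almost everywhere,
$$
\|\gamma_\beta(t)\|_{\mathcal J_1}\le\int_{\mathbb R}\|\sigma^s(t)\|_{\mathcal J_1}\,ds,\qquad
|n_{\gamma_\beta}(t,x)|\le\int_{\mathbb R}|n_{\sigma^s}(t,x)|\,ds .
$$
Minkowski's integral inequality and (1), applied to each $\sigma^s$, give (2). This completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. Optimality

**Proposition 2.** *Let $\chi\not\equiv0$, $\beta\ge0$ and $1\le p,q<\infty$. Suppose that one of the two terms on the left of (1) is at most $C\|u_0\|_{\mathcal J_p}$ for all nonnegative $u_0\in\mathcal J_p$. Then either $2\beta<1-(d+1)/p'$, or $p=1$ and $\beta=\frac12$.*

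*Proof.* Since $\chi$ has compact support, either hypothesis implies
$$
\int_{\mathbb R^{1+d}} n_{\sigma_\beta}\le C\|u_0\|_{\mathcal J_p}.\tag{12}
$$
We test this on combinations of the nonnegative operators $K_N=(TP_N)^*(TP_N)$.

*An upper bound for $K_N$.* The bounds (9) and (10) hold for every $\beta\ge0$ and every orthonormal system. The first gives $\|K_N\|\le CN^{2\beta-1}$. The second, integrated over $\operatorname{supp}\chi$, gives $\operatorname{Tr}K_N\le CN^{2\beta+d}$. Therefore
$$
\|K_N\|_{\mathcal J_p}^p\le\|K_N\|^{p-1}\operatorname{Tr}K_N\le CN^{(2\beta-1)p+d+1}.\tag{13}
$$

*A lower bound for $K_N$.* By (5), the kernel of $K_N$ in Fourier variables is, for $\xi,\eta\in S_N$,
$$
(2\pi)^{-d}\langle\xi\rangle^\beta\langle\eta\rangle^\beta\, W\big(|\xi|^2-|\eta|^2,\ \eta-\xi\big),\qquad 
W(\tau,\zeta)=\iint\chi(t,x)^2e^{i(t\tau+x\cdot\zeta)}\,dt\,dx .
$$
The function $W$ is continuous and $W(0,0)>0$. So there is $\delta\in(0,1)$ such that $|W(\tau,\zeta)|\ge c$ when $|\tau|,|\zeta|\le\delta$.

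Let $N\ge8$ and $\frac54N\le|\xi|\le\frac74N$. Consider the points $\eta$ with
$$
\big||\eta|-|\xi|\big|\le\frac{\delta}{4N},\qquad\Big|\frac{\eta}{|\eta|}-\frac{\xi}{|\xi|}\Big|\le\frac\delta{4N}.
$$
By polar coordinates, they form a set of measure at least $c/N$. For each of them we have $\xi,\eta\in S_N$, $|\eta-\xi|\le\delta$ and $\big||\xi|^2-|\eta|^2\big|\le\delta$. Integrating the squared modulus of the kernel over these pairs gives
$$
\operatorname{Tr}K_N^2\ge cN^{4\beta+d-1}.\tag{14}
$$

*The test operator.* Let $F=\{2^3,\dots,2^{L+2}\}$, and take
$$
u_0=\sum_{N\in F}N^{1-2\beta-(d+1)/p}K_N .
$$
The operators $K_N=P_NK_NP_N$ act on mutually orthogonal subspaces, so (13) gives $\|u_0\|_{\mathcal J_p}\le CL^{1/p}$. On the other hand, $\operatorname{Tr}\big((TP_N)K_N(TP_N)^*\big)=\operatorname{Tr}K_N^2$, so (14) gives
$$
\int n_{\sigma_\beta}=\sum_{N\in F}N^{1-2\beta-(d+1)/p}\operatorname{Tr}K_N^2\ge c\sum_{N\in F}N^\kappa,\qquad\kappa=2\beta-1+\frac{d+1}{p'} .
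$$
By (12), $\sum_{N\in F}N^\kappa\le CL^{1/p}$ for every $L$. Letting $L\to\infty$ rules out $\kappa>0$. It also rules out $\kappa=0$ when $p>1$. $\qquad\blacksquare$

For $\beta\ge0$, Theorem 1 and Proposition 2 thus give the exact range, endpoints included, for the trace estimate in (1), and for the density estimate in (1) when $q\le p$. In particular, Pinaud's range for $r=2$ is optimal when $d=1$ and is not optimal when $d\ge2$. No optimality is claimed for the density estimate when $q>p$.
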